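\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\UUU}{\mathscr{U}}
\newcommand{\tC}{\tilde C}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{setup}[subsection]{Set-up}
\newtheorem{remark}[subsection]{Remark}
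\renewcommand{\theenumi}{\rm (\roman{enumi})}
\renewcommand{\labelenumi}{\rm (\roman{enumi})}

\begin{document}
\title[Birational classification of sextic threefolds]{Birational classification of sextic threefold hypersurfaces in $\PP(1,1,2,2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two quasi-smooth sextics in $\PP(1,1,2,2,3)$ are birational only if they are isomorphic, and that each of them is determined by its intermediate Jacobian. The same holds for smooth Fano double covers of $\PP^1\times\PP^1\times\PP^1$ branched in tridegree $(2,2,2)$. In both cases the theta divisor has a unique quadruple point, and the threefold is recovered from the tangent cone there.
\end{abstract}
\maketitle

\section{Introduction}

This paper decides when two quasi-smooth hypersurfaces $X_6\subset\PP(1^2,2^2,3)$ are birational. These varieties occur in a theorem of Campana and Flenner \cite{CF}: a nonrational threefold that contains a smooth rational surface as a Cartier divisor with ample normal bundle is birational to a cubic, a quartic double solid, a double Veronese cone, or such a sextic (possibly singular). They are also birational models of many $\QQ$-Fano threefolds of large index. Our starting point is the following result of Prokhorov.

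\begin{theorem}[\cite{P:sextic}]
\label{thm:P}
No quasi-smooth hypersurface $X_6\subset\PP(1^2,2^2,3)$ is rational.
\end{theorem}

His proof passes to a conic bundle over a surface $S$ with discriminant $\Delta\sim-2K_S$. Since then Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} have proved Shokurov's conjecture that a standard conic bundle with $|2K_S+\Delta|\neq\varnothing$ is never rational. These results separate $X_6$ from $\PP^3$. To complete the birational classification one must also separate the sextics from each other. Birational rigidity is not available here, because $X_6$ is birational to conic bundles and to del Pezzo fibrations.

We solve this problem with no generality assumption. The method applies at the same time to a family of smooth Fano threefolds.

\begin{definition}
A threefold is of \emph{type} I if it is a quasi-smooth hypersurface of degree $6$ in $\PP(1^2,2^2,3)$. It is of \emph{type} II if it is a double cover of $(\PP^1)^3$ branched over a smooth surface of tridegree $(2,2,2)$. The latter form the Mori--Mukai family 3-1.
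\end{definition}

In both cases the intermediate Jacobian $\J(X)$ is a principally polarized abelian variety of dimension $8$ (see \ref{ss:J}).

\begin{theorem}
\label{thm:main}
Let each of $X$ and $X'$ be a threefold of type \textup{I} or \textup{II}. The following are equivalent:
\begin{enumerate}
\item\label{main1} $X$ and $X'$ are birational;
\item\label{main2} $\J(X)\simeq\J(X')$ as principally polarized abelian varieties;
\item\label{main3} $X\simeq X'$.
\end{enumerate}
\end{theorem}

For sextics the classification is completely explicit.

\begin{corollary}
\label{cor:normal}
Every quasi-smooth $X_6\subset\PP(1^2,2^2,3)$ has an equation
\[
z^2=y^3+w^3+\phi_2\,yw+\phi_4\,y+\phi_4'\,w+\phi_6,
\]
where $\phi_d,\phi_d'$ are forms of degree $d$ in $x_0,x_1$. Two such threefolds are birational if and only if their equations are related by a linear substitution in $x_0,x_1$, multiplication of $y$ and $w$ by cube roots of unity, and possibly the interchange of $y$ and $w$.
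\end{corollary}

Both statements come from a description of the theta divisor. Write $X$ as $z^2=F$. In type I let $R$ be the space of forms of weighted degree $3$ in $x_0,x_1,y,w$. In type II let $R$ be the space of forms of tridegree $(1,1,1)$. Then $\dim R=8$, and $R$ maps the branch K3 surface $\{F=0\}$ birationally onto a surface $B\subset\PP^7$.

\begin{theorem}
\label{thm:theta}
Let $X$ be of type \textup{I} or \textup{II}. The theta divisor of $\J(X)$ has exactly one point of multiplicity at least $4$, and the multiplicity there equals $4$. The projectivized tangent cone at this point is the quartic $\{Q_F=0\}\subset\PP^7$ given by \eqref{eq:Q}. Its singular locus is the union of $B$ and a set of dimension at most $1$.
\end{theorem}

The model for this statement is the cubic threefold, which is the tangent cone at the triple point of its theta divisor \cite{CG}, \cite{Mum}, \cite{B:cubic}. Other Torelli theorems based on singularities of theta divisors concern quartic double solids \cite{Voisin}, \cite{D:QDS} and general divisors of bidegree $(2,2)$ in $\PP^2\times\PP^2$ \cite{Verra}, \cite{Iliev}. Our intermediate Jacobians are Prym varieties of tetragonal curves of genus $9$, which may be singular or reducible. The Prym map is not injective on tetragonal curves \cite{Donagi}, and Debarre's description of its fibers there \cite{D:tetra} needs genus at least $13$. For sufficiently general threefolds of type II, Jacovskis and Meinsma \cite{JM} proved a categorical Torelli theorem. It does not give a birational classification, since the category involved is not known to be a birational invariant.

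To compute multiplicities we use the test arcs of Casalaina-Martin and Friedman \cite{CMF}. Proposition~\ref{prop:even} is a version for nodal curves of part of the singularity theorem of Smith--Varley \cite{SV} and Casalaina-Martin \cite{CM}. The main new step is the residue computation of the whole tangent cone in Proposition~\ref{prop:cone}.

\section{Preliminaries}
The ground field is $\CC$.

\subsection{Notation}
\begin{itemize}
\item $\FF_n$ is the Hirzebruch surface, so that $\FF_0=\PP^1\times\PP^1$;
\item $[x,x']=x_0x_1'-x_1x_0'$ for $x,x'\in\CC^2$;
\item in type I the coordinates $x_0,x_1,y,w,z$ have weights $1,1,2,2,3$;
\item in type II the coordinates on $(\PP^1)^3$ are $(x_0:x_1)$, $(y_0:y_1)$, $(w_0:w_1)$.
\end{itemize}
In type I quasi-smoothness forces the term $z^2$ to occur. So $X=\{z^2=F(x_0,x_1,y,w)\}$, and the origin is the only critical point of $F$. As $F$ is even in $x$, the binary cubic
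\[
f(y,w):=F(0,0,y,w)
\]
has distinct roots.

\subsection{Intermediate Jacobians}
\label{ss:J}
Let $Y$ be a smooth projective rationally connected threefold. Write $\J(Y)$ as a product of indecomposable principally polarized factors and discard the Jacobians of curves. The remaining product $\J_{\mathrm G}(Y)$ is a birational invariant \cite[\S3]{CG}.

For $X$ of type I, we let $\J(X)$ be the intermediate Jacobian of the blowup of its three points $\frac12(1,1,1)$. Its dimension $h^{2,1}(X)$ is that of the degree $3$ part of the Jacobian ring \cite{Steen}, so it equals $8$.

\subsection{Prym varieties}
A \emph{Beauville pair} is a connected nodal curve $\tC$ with an involution $\iota$ that fixes exactly the nodes and preserves both branches at each of them. Every component of $\tC$ is then $\iota$-stable. Let $\pi:\tC\to C$ be the quotient. We have $\omega_{\tC}=\pi^*\omega_C$.

\begin{theorem}[{\cite{Mum}, \cite[\S3]{B:Schottky}}]
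\label{thm:Prym}
The Prym variety of a Beauville pair and its theta divisor are identified, up to translation, with
\[
P=\{L\in\operatorname{Pic}\tC\mid \Nm L\simeq\omega_C,\ h^0(L)\text{ is even}\},\qquad
\Xi=\{L\in P\mid h^0(L)>0\}.
\]
The divisor defined on $P$ by the determinant of cohomology equals $2\Xi$.
\end{theorem}

The tangent space of $P$ is dual to the space $H^0(\omega_{\tC})^-$ of anti-invariant differentials. For $L\in P$ we have $L\otimes\iota^*L\simeq\omega_{\tC}$. Given sections $\sigma,\tau$ of $L$, we write $\sigma\bar\tau$ for the differential $\sigma\cdot\iota^*\tau$. Then $\iota^*(\sigma\bar\tau)=\tau\bar\sigma$, and $\sigma\bar\sigma\neq0$ whenever $\sigma\ne0$.

\begin{theorem}[{\cite{B:Prym}, see also \cite[\S7]{P:survey}}]
\label{thm:JP}
Let $Y\to S$ be a standard conic bundle over a rational surface, with connected nonempty discriminant $C$. Let $\tC$ be the curve of lines in its fibers. Then $\J(Y)$ is the Prym variety of $\tC\to C$, as a principally polarized abelian variety.
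\end{theorem}

\section{Multiplicities of Prym theta divisors}

Fix a Beauville pair and a point $L\in\Xi$. Put $V=H^0(L)$ and $h=\dim V$, and let $\xi$ be a local equation of $\Xi$ at $L$.

\subsection{Test arcs}
Let $D$ be a finite $\iota$-stable set of smooth points of $\tC$. Let $\alpha$ be a meromorphic function near $D$ with $\iota^*\alpha=-\alpha$. We write $\Res$ for the sum of residues over $D$. Regluing $L$ around $D$ by $\exp(t\alpha)$ gives an arc $L_t$ in $P$. Up to a universal constant, its tangent vector is
\[
v_\alpha:\ \varphi\longmapsto\Res(\alpha\varphi),\qquad\varphi\in H^0(\omega_{\tC})^-.
\]
A section of $L_t$ modulo $t^3$ is an expression $\sigma+t\sigma'+t^2\sigma''$, where $\sigma\in V$, the sections $\sigma',\sigma''$ have poles only in $D$, and
\[
\sigma'-\alpha\sigma,\qquad \sigma''-\alpha\sigma'+\tfrac12\alpha^2\sigma
\]
are regular along $D$. By Serre duality, $\sigma'$ exists if and only if $\sigma$ lies in the kernel $V_\alpha$ of the alternating form
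\[
\beta_\alpha(\sigma,\tau)=\Res(\alpha\sigma\bar\tau)\qquad\text{on }V.
\]
For $\sigma,\tau\in V_\alpha$ put
\begin{equation}
\label{eq:gamma}
\gamma_\alpha(\sigma,\tau)=\Res\bigl((\alpha\sigma'-\tfrac12\alpha^2\sigma)\bar\tau\bigr).
\end{equation}
This is independent of the choice of $\sigma'$. We are free to add an element of $V$ to $\sigma'$, so Serre duality shows that $\sigma$ extends modulo $t^3$ exactly when $\gamma_\alpha(\sigma,V_\alpha)=0$. The form $\gamma_\alpha$ is alternating. Indeed, $\Res(\sigma'\bar\sigma')=0$ by the residue theorem, and therefore
\[
0=\Res\bigl((\sigma'-\alpha\sigma)(\bar\sigma'+\alpha\bar\sigma)\bigr)=2\gamma_\alpha(\sigma,\sigma).
\]
Note that if $\alpha\sigma$ is regular, then $\sigma\in V_\alpha$ and we may take $\sigma'=0$.

\begin{lemma}[{cf.\ \cite{CMF}}]
\label{lem:order}
We have $\ord_{t=0}\xi(L_t)\ge\frac12(h+\dim V_\alpha)$. Equality holds if and only if $\gamma_\alpha$ is nondegenerate.
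\end{lemma}

\begin{proof}
The cohomology of $L_t$ is computed by a square matrix over $\CC\{t\}$. Bring it to the form $\operatorname{diag}(t^{e_i})$, allowing $e_i=\infty$. By Theorem~\ref{thm:Prym}, $2\ord\xi(L_t)=\sum e_i=\sum_{j\ge1}d_j$, where $d_j=\#\{i\mid e_i\ge j\}$. The number $d_j$ is the dimension of the space of sections of $L$ that extend modulo $t^j$. Thus $d_1=h$, $d_2=\dim V_\alpha$, and $d_3=\dim\ker\gamma_\alpha$.
\end{proof}

For a smooth point $p$ with local parameter $\zeta$, let $\alpha_p$ be $1/\zeta$ near $p$ and $-1/\iota^*\zeta$ near $\iota p$. Then $\beta_{\alpha_p}$ is the wedge product of the evaluations at $p$ and $\iota p$.

We say that a subspace $W\subset V$ is \emph{even} on a component $\tC_1$ if it restricts injectively to $\tC_1$ and the ratios of its nonzero elements are $\iota$-invariant functions there.

\begin{proposition}
\label{prop:even}
Suppose that $h\le6$, that $\mult_L\Xi\ge4$, and that $V$ restricts injectively to a component $\tC_1$. Then $V$ has a subspace of dimension at least $4$ which is even on $\tC_1$.
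\end{proposition}

\begin{proof}
Let $k$ be the largest number of pairs $\{p,\iota p\}\subset\tC_1$ of smooth points of $\tC$ that impose $2k$ independent conditions on $V$. Put $m=h-2k$; this number is even. Choose general points $p_0,\dots,p_k\in\tC_1$. For $\alpha=\alpha_{p_1}+\dots+\alpha_{p_k}$ the form $\beta_\alpha$ has rank $2k$. If $m=0$, Lemma~\ref{lem:order} gives $\mult_L\Xi\le h/2\le3$. Hence $m\ge2$.

Let $U_i\subset V$ consist of the sections vanishing at $p_j$ and $\iota p_j$ for all $j\neq i$. Then $\dim U_i=m$. By the maximality of $k$, every further pair imposes at most one condition on $U_i$. This says that $U_i$ is even on $\tC_1$. The space $U$ of sections vanishing on all $k+1$ pairs is a hyperplane in each $U_i$, so $U\neq0$. Consequently $W=\sum U_i$ is even on $\tC_1$. Elements chosen in the sets $U_i\setminus U$ are independent modulo $U$, so $\dim W=m+k$.

It remains to exclude $m=2$, $k\le1$. Fix $0\ne\sigma_0\in W$ that does not vanish on the chosen pairs. Write elements of $W$ as $g\sigma_0$, with $g$ an invariant function on $\tC_1$. The evaluation map $W\to\CC^{k+1}$ at $p_0,\dots,p_k$ is onto. Its kernel is spanned by a section $\sigma=g_1\sigma_0$. This is a general member of $W$, so its zeros at the $p_i$ are simple by Bertini's theorem.

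The $k+1$ functionals $\ell_i=\beta_{\alpha_{p_i}}(\sigma_0,\cdot)$ vanish on $W$, and $\dim V/W=k$. So there is a nontrivial relation $\sum\epsilon_i\ell_i=0$. Take $\alpha=\sum_{i=0}^k c_i\alpha_{p_i}$ with general $c_i$. Then $\dim V_\alpha\le2$ by semicontinuity, and
\[
\beta_\alpha(g\sigma_0,\cdot)=\sum c_i\,g(p_i)\,\ell_i.
\]
Choose $\tau=g_2\sigma_0\in W$ with $c_ig_2(p_i)=\epsilon_i$. Then $\sigma,\tau\in V_\alpha$. Since $\alpha\sigma$ is regular, \eqref{eq:gamma} gives
\[
\gamma_\alpha(\sigma,\tau)=-\sum c_i\epsilon_i\,\frac{dg_1}{d\zeta_i}(p_i)\,\frac{\sigma_0\bar\sigma_0}{d\zeta_i}(p_i),
\]
where $\zeta_i$ is the local parameter at $p_i$. This is nonzero for general $c_i$. By Lemma~\ref{lem:order} we get $\mult_L\Xi\le\frac12(h+2)=k+2\le3$, a contradiction.
\end{proof}

\section{Conic bundles}

\begin{setup}
\label{setup}
In type I, make $f=yw^2+2y^2w$ by a linear substitution, and then translate $y$ by a quadratic form in $x$. We obtain $F=aw^2+2bw+c$ with
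\[
a=y,\qquad b=y^2+b_2y+b_4,\qquad c=c_2y^2+c_4y+c_6,
\]
where $b_d,c_d$ are forms of degree $d$ in $x$. Let $S=\FF_2$ be the resolution of $\PP(1^2,2)$, with negative section $E$ and fiber $A$. Sections of $jE+dA$ are forms of weighted degree $d$ in $x,y$ that have degree at most $j$ in $y$. Put
\[
M=E+2A,\qquad N_1=E+A,\qquad N_2=E+3A.
\]
In type II, write $F=aw_1^2+2bw_0w_1+cw_0^2$ and put
\[
S=\FF_0,\qquad A=\OOO(1,0),\qquad M=N_1=N_2=\OOO(1,1).
\]
In both cases $-K_S=2M=N_1+N_2$, and $a,b,c$ are sections of $2N_1$, $N_1+N_2$, $2N_2$. They define a conic bundle
\[
Y=\{z^2=aw_1^2+2bw_0w_1+cw_0^2\}\longrightarrow S
\]
with discriminant curve $C=\{\Delta=0\}\in|4M|$, where $\Delta=b^2-ac$.
\end{setup}

In type II we have $Y=X$. In type I, $Y$ is birational to $X$ by $w=w_1/w_0$; this is the conic bundle structure used in \cite{P:sextic}. Here $C\cap E=\varnothing$, because $\Delta$ is monic of degree $4$ in $y$. So $Y$ is smooth over $E$. Over $S\setminus E$ the chart $w_0\ne0$ is the smooth variety $X\setminus\{x=0\}$, and along $w_0=0$ the derivative of the equation in $y$ is nonzero. Hence $Y$ is smooth in both types.

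The lines in the fibers are $z=sw_1-rw_0$. They are parametrized by the curve
\[
\tC=\{s^2=a,\quad sr=-b,\quad r^2=c\}
\]
in the total space of $N_1\oplus N_2$, with $\iota(s,r)=(-s,-r)$. Put $L_0=\pi^*M$. Let $\Omega$ be the Poincar\'e residue trivializing $\omega_C(-2M)$.

\begin{lemma}
\label{lem:cover}
\begin{enumerate}
\item\label{cover1} $(\tC,\iota)$ is a Beauville pair. The singular points of $C$ are nodes, and they are exactly the common zeros of $a,b,c$. We have $\J(Y)\simeq(P,\Xi)$.
\item\label{cover2} $H^0(L_0)=H^0(S,M)\oplus V^-$, where $V^-=\langle x_0s,x_1s\rangle$ in type \textup{I} and $V^-=\langle s,r\rangle$ in type \textup{II}. In particular $h^0(L_0)=6$ and $L_0\in\Xi$.
\item\label{cover3} The map $g_0w_0+g_1w_1\mapsto(g_0s+g_1r)\Omega$ is an isomorphism $R\simeq H^0(\omega_{\tC})^-$. In type \textup{I} we read $(w_0,w_1)=(1,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
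Where $(a,b,c)\neq0$, the cover $\pi$ is \'etale, and $C$ is smooth because $Y$ is. At a common zero, smoothness of $Y$ means that the linear parts of $a,b,c$ give a pencil of binary quadrics without base points. After a linear change of $w_0,w_1$, the functions $a,c$ are local coordinates and $b$ vanishes to order at least two. So $C$ has a node. The curve $\tC=\{sr+b(s^2,r^2)=0\}$ also has a node, and $\iota$ preserves its branches.

Write $\pi_*\OOO_{\tC}=\OOO_C\oplus\eta$. The sheaf $\eta$ is generated by $s,r$ subject to $ar+bs=br+cs=0$. This gives a resolution
\[
0\to\OOO_S(K_S-N_1)\oplus\OOO_S(K_S-N_2)\to\OOO_S(-N_1)\oplus\OOO_S(-N_2)\to\eta\to0.
\]
The groups $H^1(N_i)$, $H^1(N_i-M)$ and $H^1(-N_i)$ vanish. By Serre duality it follows that
\[
H^0(\eta(jM))=H^0(jM-N_1)\,s\oplus H^0(jM-N_2)\,r\qquad\text{for }j=0,1,2.
\]
The case $j=0$ shows that $\tC$ is connected. Hence it is a Beauville pair, and each component of $C$ has irreducible preimage. So $Y\to S$ is standard and Theorem~\ref{thm:JP} applies. The cases $j=1,2$ give \ref{cover2} and \ref{cover3}, since $H^0(C,M)=H^0(S,M)$ and $\Nm L_0=\OOO_C(2M)=\omega_C$.
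\end{proof}

\begin{lemma}
\label{lem:red}
Suppose that $C$ is reducible.
\begin{enumerate}
\item In type \textup{I}, $C=C_0\cup C_1$, where $C_0=\{y=0\}\in|M|$ and $C_1\in|3M|$ is irreducible.
\item In type \textup{II}, after a linear change of $w_0,w_1$ we have $b=0$. Then $C_1=\{a=0\}$ and $C_2=\{c=0\}$ are smooth elliptic curves meeting in $8$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The components of $C$ miss $E$, so their classes are multiples of $M$. As $M^2=2$, a reducible $C$ has at least $6$ nodes. All nodes lie in $\{y=b_4=0\}$, so $b_4=0$ and $y$ divides $\Delta$. The residual curve is smooth, because every singular point of $C$ is a node on $C_0$. It is irreducible, because any two of its components would meet.

(ii) A component of bidegree $(i,j)$ meets the rest of $C$ in $i(4-j)+j(4-i)$ common zeros of $a,b,c$. One of $a,b,c$ is nonzero on this component, so it contains at most $2i+2j$ common zeros. This forces $i,j\ge2$. Hence there are two components $\{q_1=0\}$ and $\{q_2=0\}$, both of bidegree $(2,2)$. The same bound leaves no room for singular points on them.

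Now $a,b,c$ vanish on the reduced scheme $\{q_1=q_2=0\}$, so $F=q_1g_1(w)+q_2g_2(w)$ with binary quadrics $g_i$. Since $\Delta$ is proportional to $q_1q_2$, the $g_i$ are squares of independent linear forms.
\end{proof}

\section{The quartic $Q_F$}

In type I, let $\nu(p)\in R^\vee$ be evaluation at $p=(x,y,w)\in\CC^4$. For $q=(x',y',w')$ put $[p,q]=[x,x']^3$. In type II we have $R^\vee=\CC^2\otimes\CC^2\otimes\CC^2$. There $p=x\otimes y\otimes w$ and $q=x'\otimes y'\otimes w'$ denote decomposable tensors, $\nu(p)=p$, and $[p,q]=[x,x'][y,y'][w,w']$.

Let $\Sigma\subset\PP^7$ be the closure of the image of $\nu$. It is the rational normal scroll of type $(3,1,1)$ in type I, and the Segre threefold in type II. The surface $B\subset\Sigma$ is the closure of the image of $\{F=0\}$.

Let $\UUU$ be the smooth eightfold of pairs $(p,q)$ with $[p,q]\neq0$. The map
\[
\UUU\longrightarrow R^\vee,\qquad (p,q)\longmapsto\nu(p)+\nu(q)
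\]
is \'etale, because the tangent spaces to the cone over $\Sigma$ at $\nu(p)$ and $\nu(q)$ are complementary. One sees this by taking $x,x'$ (and in type II also $y,y'$ and $w,w'$) as bases.

\begin{lemma}
\label{lem:Q}
There is a unique quartic form $Q_F$ on $R^\vee$ such that
\begin{equation}
\label{eq:Q}
Q_F\bigl(\nu(p)+\nu(q)\bigr)=[p,q]\,\bigl(F(p)-F(q)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness holds because $\UUU$ dominates $R^\vee$.

\emph{Type} I. Put $\nu_2(p)=(x_0^2,x_0x_1,x_1^2,y,w)$. Choose a symmetric trilinear form $\hat F$ on $\CC^5$ whose cubic form takes the value $F(p)$ at $\nu_2(p)$. On $R^\vee$ use the coordinates $u_j=v(x_0^{3-j}x_1^j)$, $Y_i=v(x_iy)$, $W_i=v(x_iw)$. Put
\[
v^0=(u_0,u_1,u_2,Y_0,W_0),\qquad v^1=(u_1,u_2,u_3,Y_1,W_1),
\]
\begin{equation}
\label{eq:QI}
Q_F(v)=u_3\hat F(v^0,v^0,v^0)-3u_2\hat F(v^0,v^0,v^1)+3u_1\hat F(v^0,v^1,v^1)-u_0\hat F(v^1,v^1,v^1).
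\end{equation}
For $v=\nu(p)+\nu(q)$ this is the sum of the values of the cubic form at the vectors
\[
x_1'v^0-x_0'v^1=[x,x']\,\nu_2(p)\qquad\text{and}\qquad x_1v^0-x_0v^1=-[x,x']\,\nu_2(q).
\]
This proves \eqref{eq:Q}.

\emph{Type} II. Choose a symmetric bilinear form $\hat F$ on $R^\vee$ with $\hat F(p,p)=F(p)$. Write a tensor as a pair $v=(m_0,m_1)$ of $2\times2$ matrices, according to its last index. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle m,m\rangle=2\det m$. Define $v^\sharp=(m_0^\sharp,m_1^\sharp)$ and $Q_F$ by
\begin{equation}
\label{eq:QII}
m_i^\sharp=\langle m_i,m_1\rangle m_0-\langle m_i,m_0\rangle m_1,\qquad Q_F(v)=\hat F(v,v^\sharp).
\end{equation}
Substitution gives $(p+q)^\sharp=[p,q](p-q)$, and \eqref{eq:Q} follows.
\end{proof}

By \eqref{eq:Q}, the hypersurface $\{Q_F=0\}$ does not depend on the linear coordinates $x_0,x_1$. In type II it is independent of the coordinates on all three factors and of their order.

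\begin{proposition}
\label{prop:sing}
The singular locus of $\{Q_F=0\}\subset\PP^7$ is the union of $B$ and a set of dimension at most $1$. In particular, the form $Q_F$ is irreducible.
\end{proposition}

\begin{proof}
The differential of $F$ is nonzero at every $p$ with $\nu(p)\neq0$. By \eqref{eq:Q} there are no singular points in the image of $\UUU$. We go through the remaining points.

\emph{Type} I. The image of $\UUU$ consists of all $v$ for which $u=(u_0,\dots,u_3)$ lies in the open $\GL_2$-orbit. There are three other orbits.

Let $u=(0,1,0,0)$. Then $v^1=\nu_2(p)$ with $p=(1,0,Y_1,W_1)$. If only $u_0,Y_0,W_0$ vary, \eqref{eq:QI} reads
\[
Q_F=F_{x_1}(p)+Y_0F_y(p)+W_0F_w(p)+u_0\bigl(\tfrac12F_{x_0}(p)-F(p)\bigr).
\]
At a singular point we would have $F_{x_1}=F_y=F_w=0$ and $F_{x_0}=2F$ at $p$. Euler's relation then gives $F_{x_0}=6F$. So $p$ would be a critical point of $F$, which is impossible.

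Let $u=(1,0,0,0)$. On this locus $Q_F=-f(Y_1,W_1)$, and $f$ has distinct roots. A singular point therefore has $Y_1=W_1=0$, that is, $v=\nu(p)$ with $p=(1,0,Y_0,W_0)$. At such a point $dQ_F=F(p)\,du_3$. So the singular points of this kind are exactly the points $\nu(p)$ with $F(p)=0$.

Let $u=0$. By \eqref{eq:QI}, $dQ_F=0$ if and only if $f$ vanishes on the span of $(Y_0,W_0)$ and $(Y_1,W_1)$. This defines three lines in $\PP^7$.

\emph{Type} II. The image of $\UUU$ is the open orbit of $(\GL_2)^3$. Let $e_{ijk}$ be the standard basis. Up to this group and permutations of the factors, any other nonzero tensor is $e_{100}+e_{010}+e_{001}$ or has the form $(m,0)$.

The tangent space to the cone over $\Sigma$ at $p=e_{000}$ consists of the tensors $v=t_0e_{000}+t_1e_{100}+t_2e_{010}+t_3e_{001}$. On it $v^\sharp=2t_1t_2t_3\,p$, so $Q_F=t_1t_2t_3\,dF_p(v)$. Since $dF_p\ne0$, there are no singular points with $t_1t_2t_3\neq0$.

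Let $v=(m,0)$, and let $\hat F_0$ be the restriction of $\hat F$ to $\{m_1=0\}$. The form $Q_F$ vanishes on $\{m_1=0\}$. By \eqref{eq:QII} its derivative in the direction $(0,n)$ is
\[
\hat F_0\bigl(m,\ \langle m,n\rangle m-\langle m,m\rangle n\bigr).
\]
If $\det m=0$, then $v\in\Sigma$, and $v$ is singular exactly when $F(v)=0$. If $\det m\ne0$, then $v$ is singular exactly when $m$ is a singular point of a quadric in the pencil $\hat F_0-\kappa\langle\ ,\ \rangle$. The base locus of this pencil is the fiber of $B\to\PP^1$ over $w=(1:0)$.

A smooth fiber thus contributes four points, and all but finitely many fibers are smooth. Any other fiber contributes finitely many points and lines, unless its pencil has a member of rank at most $1$. In that case $F=\ell(x,y)^2w_0^2+w_1G$, and $B$ is singular on the nonempty set $\{w_1=\ell=G=0\}$, a contradiction. So these singular points form a set of dimension at most $1$.
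\end{proof}

\begin{proposition}
\label{prop:recover}
Suppose that the quartics $\{Q_F=0\}$ and $\{Q_{F'}=0\}$ are projectively equivalent. Then the corresponding threefolds have the same type and are isomorphic. In type \textup{I}, the forms $F$ and $F'$ are related by a graded automorphism of $\CC[x_0,x_1,y,w]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sing} the equivalence takes $B$ to $B'$.

In type I, a general plane of the scroll $\Sigma$ meets $B$ in a reduced cubic curve, so every quadric through $B$ contains $\Sigma$. The scroll is cut out by the $2\times2$ minors of the matrix with rows $v^0,v^1$. Hence $\Sigma$ is the intersection of the quadrics through $B$. In type II, the surface $B$ is itself an intersection of quadrics. So the types agree.

In type I it follows that the equivalence preserves $\Sigma=\PP(\OOO(3)\oplus\OOO(1)^{\oplus2})$. Automorphisms of this scroll come from those of $\PP^1$ and of the vector bundle. They are therefore induced by linear substitutions in $x$ and in $(y,w)$, together with translations of $y,w$ by quadratic forms in $x$. So a graded automorphism takes $F$ to a multiple of $F'$, and we absorb the scalar by rescaling the variables.

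In type II, the quadrics through $B$ are spanned by $\hat F$ and the quadrics through $\Sigma$. A linear syzygy among them cannot involve $\hat F$, as one sees by restricting it to $\Sigma$. On the other hand, $\Sigma$ is cut out by the $2\times2$ minors of the three $2\times4$ flattenings of a tensor, and each minor occurs in a linear syzygy with independent coefficients. So $\Sigma$ is the base locus of the smallest space of quadrics carrying all linear syzygies of $B$. The equivalence thus restricts to an automorphism of $(\PP^1)^3$ that takes $B$ to $B'$.
\end{proof}

\section{The theta divisor}

We keep the notation of Set-up~\ref{setup}. Lemma~\ref{lem:cover}\,\ref{cover3} identifies the tangent space of $P$ with $R^\vee$. The next lemma will be applied on fibers of a ruling of $S$.

\begin{lemma}
\label{lem:res}
Let $a,b,c\in\CC[y]$ have degree at most $2$, and suppose that $\Delta=b^2-ac$ has four distinct roots. At each root choose $s,r$ with $s^2=a$, $sr=-b$, $r^2=c$. Given $y_*$ with $\Delta(y_*)\ne0$ and $(w_0,w_1)\in\CC^2$, put
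\[
\mu_0=c(y_*)w_0+b(y_*)w_1,\qquad \mu_1=b(y_*)w_0+a(y_*)w_1,\qquad \lambda=\frac{\mu_0s+\mu_1r}{y-y_*}.
\]
Then for polynomials $g_0,g_1$ of degree at most $1$ we have, summing over the roots of $\Delta$,
\begin{align}
\label{eq:res1}
\sum\frac{\lambda\,(g_0s+g_1r)}{\Delta'}&=g_0(y_*)w_0+g_1(y_*)w_1,\\
\label{eq:res2}
\sum\frac{\lambda^2\,(y-y_*)}{\Delta'}&=a(y_*)w_1^2+2b(y_*)w_0w_1+c(y_*)w_0^2.
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:res1} is the sum of the residues, at the roots of $\Delta$, of
\[
\frac{g_0(\mu_0a-\mu_1b)+g_1(\mu_1c-\mu_0b)}{(y-y_*)\Delta}\,dy.
\]
This form is regular at infinity. At $y_*$ we have $\mu_0a-\mu_1b=-\Delta w_0$ and $\mu_1c-\mu_0b=-\Delta w_1$. The residue theorem gives \eqref{eq:res1}. Taking $g_i=\mu_i$ gives \eqref{eq:res2}.
\end{proof}

\begin{proposition}
\label{prop:cone}
We have $\mult_{L_0}\Xi=4$, and the tangent cone of $\Xi$ at $L_0$ is $\{Q_F=0\}$.
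\end{proposition}

\begin{proof}
Let $(p,q)\in\UUU$. We attach to this pair two fibers $\Gamma_p,\Gamma_q\subset S$, an affine chart of $S$ for each of them, and two sections $\sigma_1,\sigma_2\in H^0(S,M)$.

In type I, change $x$ linearly so that $p=(1,0,y_p,w_p)$ and $q=(0,1,y_q,w_q)$. Take $\Gamma_p=\{x_1=0\}$ with the chart $x_0=1$, and $\Gamma_q=\{x_0=0\}$ with the chart $x_1=1$. Put
\[
\sigma_1=x_0x_1,\qquad \sigma_2=y-y_px_0^2-y_qx_1^2.
\]
In type II, change $x$ and $y$ linearly so that $p=(1,0)\otimes(1,0)\otimes w$ and $q=(0,1)\otimes(0,1)\otimes w'$. Take $\Gamma_p=\{x_1=0\}$ with the chart $x_0=y_0=1$, and $\Gamma_q=\{y_0=0\}$ with the chart $x_1=y_1=1$. Put
\[
\sigma_1=x_1y_0,\qquad\sigma_2=x_0y_1.
\]
These coordinate changes only rescale $\Omega$.

In each chart, $\sigma_1$ is an equation of the fiber, and $\sigma_2$ restricts to an affine coordinate on the fiber centered at the image of $p$ or $q$. The restrictions of $a,b,c$ have degree at most $2$ in this coordinate. Let $\UUU^\circ\subset\UUU$ be the set of pairs for which $\Delta$ has four distinct nonzero roots on each of the two affine lines. It is open and dense, and it is stable under rescaling $p$ and $q$ separately (with weights in type I). Assume that $(p,q)\in\UUU^\circ$.

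Up to a constant, $\Omega$ is the residue of $(x_0dx_1-x_1dx_0)\wedge dy/\Delta$ in type I, and of $(x_0dx_1-x_1dx_0)\wedge(y_0dy_1-y_1dy_0)/\Delta$ in type II. In both types we may therefore write
\[
\Omega=\frac{d\sigma_1}{\Delta'}\ \text{ at the points of }C\cap\Gamma_p,\qquad
\Omega=-\frac{d\sigma_1}{\Delta'}\ \text{ at the points of }C\cap\Gamma_q,
\]
where the prime denotes the derivative along the fiber.

Apply Lemma~\ref{lem:res} to $p$ on $\Gamma_p$ and to $q$ on $\Gamma_q$. We get anti-invariant functions $\lambda_p,\lambda_q$, each defined on the eight points of $\tC$ over the corresponding fiber. Extend them as locally constant functions, and put
\[
\alpha=\lambda_p/\sigma_1\ \text{ over }\Gamma_p,\qquad \alpha=-\lambda_q/\sigma_1\ \text{ over }\Gamma_q.
\]
By \eqref{eq:res1}, $v_\alpha=2(\nu(p)+\nu(q))$.

The form $\beta_\alpha$ vanishes on $H^0(S,M)$ and on $V^-$. For $\sigma\in H^0(S,M)$ and $\tau\in V^-$ it equals $-v_\alpha(\sigma\tau\Omega)=-2\bigl(\sigma(p)\tau(p)+\sigma(q)\tau(q)\bigr)$. Here $\tau$ is viewed as a linear form in $x$ (type I) or in $w$ (type II). Since $[p,q]\neq0$, the evaluations at $p$ and $q$ are independent on both spaces. Hence $\beta_\alpha$ has rank $4$ and $V_\alpha=\langle\sigma_1,\sigma_2\rangle$.

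The section $\alpha\sigma_1$ is regular. So \eqref{eq:gamma} and \eqref{eq:res2} give
\[
\gamma_\alpha(\sigma_1,\sigma_2)=-\tfrac12\Res(\alpha^2\sigma_1\sigma_2\Omega)=F(q)-F(p).
\]
By Lemma~\ref{lem:order}, $\xi$ vanishes along our arc to order at least $4$, with equality exactly when $F(p)\neq F(q)$.

The image of $\UUU^\circ$ is open and dense in $R^\vee$. It follows that $\mult_{L_0}\Xi=4$, and that the leading form of $\xi$ has the same zeros as $Q_F$ on this open set. Such zeros exist, since for a general pair we can rescale $q$ to achieve $F(p)=F(q)$. As $Q_F$ is irreducible, the two quartics are proportional.
\end{proof}

We now show that there are no other points of multiplicity at least $4$. For type I we use the familiar bound on gaps in the splitting type of a Higgs bundle over $\PP^1$.

\begin{proposition}
\label{prop:uniqI}
In type \textup{I}, $\mult_L\Xi\le3$ for every $L\neq L_0$.
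\end{proposition}

\begin{proof}
Let $L\in\Xi$ and $V=H^0(L)$. If $C$ is irreducible, put $C_1=C$; otherwise take $C_1$ from Lemma~\ref{lem:red}. Then $V$ restricts injectively to $\tC_1=\pi^{-1}(C_1)$. Indeed, in the reducible case $L$ has degree $4$ on the other component, which meets $\tC_1$ in $6$ points. Since $s^2=y$, the nonzero anti-invariant function $s/x_0$ generates $\CC(\tC_1)$ over $\CC(x_1/x_0)$. So it has degree $8$ or $6$ over this field.

We have $L_0=\pi^*(2A)$, because $C$ misses $E$. If $\sigma$ were a nonzero section of $L(-2A)$, then $\sigma\bar\sigma$ would be a nonzero constant. Then $\sigma$ would vanish nowhere, and $L\simeq L_0$. Thus $H^0(L(-2A))=0$.

Let $\psi:\tC\to\PP^1$ be the projection, which is finite of degree $8$. Duality gives $(\psi_*L)^\vee(-2)\simeq\psi_*\iota^*L\simeq\psi_*L$. Therefore
\[
\psi_*L\simeq\OOO(1)^{n_1}\oplus\OOO^{n_0}\oplus\OOO(-1)^{8-2n_0-2n_1}\oplus\OOO(-2)^{n_0}\oplus\OOO(-3)^{n_1}
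\]
and $h^0(L)=2n_1+n_0$. Let $G=\OOO(1)^{n_1}\oplus\OOO^{n_0}$. It is nonzero and has rank at most $4$.

Multiplication by $s$ is a map $\psi_*L\to(\psi_*L)(1)$. If $n_0=0$ or $n_0+n_1=4$, it sends $G$ into $G(1)$ for degree reasons. By the Cayley--Hamilton theorem, a nonzero polynomial in $s/x_0$ of degree at most $4$ over $\CC(x_1/x_0)$ then annihilates $V$. This is impossible on $\tC_1$.

As $n_0$ is even, we conclude that $n_0=2$ and $n_1\le1$. If $\mult_L\Xi\ge4$, Proposition~\ref{prop:even} shows that $n_1=1$ and that all of $V$ is even on $\tC_1$. But for $0\neq\sigma\in H^0(L(-A))$ the space $V$ contains $x_0\sigma$ and $s\sigma$, whose ratio is anti-invariant.
\end{proof}

For type II we need a lemma about the curve $C$. For a torsion free sheaf $G$ on $C$ put $G^*=\mathscr{H}om(G,\omega_C)$. Then $G^{**}=G$, $h^1(G)=h^0(G^*)$, and $\chi(G^*)=-\chi(G)$.

\begin{lemma}
\label{lem:g38}
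In type \textup{II}, let $G$ be a torsion free sheaf of rank one on $C$ with $\chi(G)=0$ and $h^0(G)\ge4$. If $C$ is reducible, assume that $G$ is invertible and has degree $4$ on each component. Then $G\simeq\OOO_C(M)$.
\end{lemma}

\begin{proof}
The sequence $0\to G(-A)\to G^{\oplus2}\to G(A)\to0$ gives $h^0(G(-A))+h^0(G(A))\ge8$. By Riemann--Roch, $h^0(G(A))=4+h^0(G^*(-A))$. The statement is symmetric in $G$ and $G^*$, so we may assume that $H=G(-A)$ has $h^0(H)\ge2$. As $\chi(H)=-4$, we get $h^0(H^*)\ge6$.

A nonzero section $\OOO_C\to H$ is injective. In the reducible case this holds because $H$ has degree $2<8$ on each component. Dualizing gives $H^*\simeq I_Z\otimes\omega_C$, where $Z\subset C$ has length $\chi(H)-\chi(\OOO_C)=4$. The nine-dimensional space $H^0(\omega_C)$ is cut out by the quadrics of $\PP^3\supset S$. So $Z$ fails to impose independent conditions on quadrics, and it therefore lies on a line.

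This line is a ruling of $S$. It is not a component of $C$ by Lemma~\ref{lem:red}, so it meets $C$ exactly in $Z$. Hence $G$ is $\OOO_C(2,0)$ or $\OOO_C(1,1)$. The first of these has $h^0=3$.
\end{proof}

\begin{proposition}
\label{prop:uniqII}
In type \textup{II}, if $\mult_L\Xi\ge4$, then $L\simeq L_0$.
\end{proposition}

\begin{proof}
Put $V=H^0(L)$, $h=\dim V$, and $h_1=h^0(L(-A))$. Riemann--Roch gives $h^0(L(A))=8+h_1$, so the sequence used in the last lemma gives $2h\le8+2h_1$. The quadratic map $\sigma\mapsto\sigma\bar\sigma$ from $H^0(L(-A))$ to $H^0(\OOO_C(0,2))\simeq\CC^3$ has no nontrivial zero. Hence $h_1\le3$. As $h$ is even, $h\le6$.

\subsubsection*{Case: $C$ is irreducible}
Proposition~\ref{prop:even} gives an even subspace $W\subset V$ with $\dim W\ge4$. It generates a subsheaf $G'\subset\pi_*L$ of rank one. The pairing $\sigma\bar\tau+\tau\bar\sigma$ embeds $G'$ in $(G')^*$, so $\chi(G')\le0$. Twist $G'$ by an effective divisor of smooth points to get $G\supset G'$ with $\chi(G)=0$. By Lemma~\ref{lem:g38}, $G\simeq\OOO_C(M)$. Then $W=H^0(G)$ generates $G$, so $G'=G$. We obtain a nonzero map $L_0\to L$ of line bundles of equal degree on an integral curve. It is an isomorphism.

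\smallskip
From now on $C=C_1\cup C_2$ as in Lemma~\ref{lem:red}. The curves $\tC_i$ have genus $5$ and meet in a set $Z$ of $8$ points, and $L$ has degree $8$ on each. Let $V_i=H^0(L|_{\tC_i}(-Z))\subset V$ be the space of sections supported on $\tC_i$. Then $\dim V_i\le1$.

\subsubsection*{Case: one of the $V_i$, say $V_2$, is zero}
By duality $h^1(L|_{\tC_2})=\dim V_2=0$. So $h^0(L|_{\tC_2})=4$ and $h\le5$. The space $V$ restricts injectively to $\tC_1$. By Proposition~\ref{prop:even}, $h=4$ and $V$ is even on $\tC_1$.

A linear system of projective dimension $3$ on the elliptic curve $C_1$ has degree at least $4$. Hence $V$ has no base points on $\tC_1$, and it is pulled back from a system of degree $4$ on $C_1$. No nonzero member vanishes at all the points of $Z$, so $V_1=0$. The same argument now applies on $\tC_2$. Thus $V$ defines an $\iota$-invariant morphism $\tC\to\PP^3$, and $L=\pi^*G$ with $G$ as in Lemma~\ref{lem:g38}. So $L\simeq L_0$.

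\subsubsection*{Case: both $V_i$ are nonzero}
Here $L|_{\tC_i}\simeq\OOO(Z)$. The sections $r$ and $s$ show that the same holds for $L_0$. So $L$ and $L_0$ differ only in the gluing at the nodes, and $L=\pi^*G$ with $G|_{C_i}\simeq\OOO_{C_i}(M)$. Since $b=0$, we have $\eta\otimes G\simeq\OOO_{C_1}\oplus\OOO_{C_2}$. Hence
\[
V=H^0(G)\oplus\langle\tau_1,\tau_2\rangle,
\]
where $\tau_i$ is anti-invariant and spans $V_i$. The space $H^0(G)$ restricts injectively to each $C_i$, so $h^0(G)\in\{0,2,4\}$. If $h^0(G)=4$, Lemma~\ref{lem:g38} gives $L\simeq L_0$. To exclude the other values, take $\alpha=\alpha_{p_1}+\alpha_{p_2}$ with general $p_i\in\tC_i$.

Suppose that $h^0(G)=2$. The form $\beta_\alpha$ vanishes on both summands of $V$. On $H^0(G)$, the functional $\beta_\alpha(\cdot,\tau_i)$ is a nonzero multiple of evaluation at $p_i$. These two evaluations are independent. So $V_\alpha=0$, and $\mult_L\Xi\le2$ by Lemma~\ref{lem:order}.

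Suppose that $h^0(G)=0$. Then also $h^1(G)=0$, and $V_\alpha=V$. For $\tau_1'$ we take the pullback of the section of $G(\pi(p_1))$ with principal part $\alpha\tau_1$. It does not depend on $p_2$. It is nonzero on $\tC_2$, since $G(\pi(p_1))$ has degree $5<8$ on $C_1$. For general $p_2$ we therefore get
\[
\gamma_\alpha(\tau_1,\tau_2)=2\Res_{p_2}(\alpha\tau_1'\bar\tau_2)\neq0.
\]
Again $\mult_L\Xi\le2$ by Lemma~\ref{lem:order}.
\end{proof}

\section{Birational classification}

\begin{lemma}
\label{lem:Griffiths}
The Prym variety $(P,\Xi)$ is indecomposable and is not the Jacobian of a curve. Moreover, $\J(X)\simeq(P,\Xi)\simeq\J_{\mathrm G}(Y)$.
\end{lemma}

\begin{proof}
Suppose that $P=P_1\times P_2$ is a nontrivial product, with $\Xi=\Xi_1\times P_2+P_1\times\Xi_2$. The tangent cone at $L_0$ is irreducible, so $L_0$ lies on only one of the two summands. Then $\Xi$ has a positive-dimensional set of points of multiplicity at least $4$. This contradicts Propositions~\ref{prop:uniqI} and~\ref{prop:uniqII}.

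On a Jacobian, the tangent cone at a quadruple point of the theta divisor is given by the determinant of a $4\times4$ matrix of linear forms \cite{Kempf}. Such a quartic in $\PP^7$ is singular where the matrix has corank at least $2$, and this locus has dimension at least $3$. By Proposition~\ref{prop:sing}, $P$ is not a Jacobian.

Thus $P=\J_{\mathrm G}(Y)$. In type II we have $X=Y$. In type I, birational invariance makes $P$ a factor of $\J(X)$, and both have dimension $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Combine Lemma~\ref{lem:Griffiths} with Propositions~\ref{prop:sing}, \ref{prop:cone}, \ref{prop:uniqI} and~\ref{prop:uniqII}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:Griffiths} and \ref{ss:J} show that \ref{main1} implies \ref{main2}. Assume \ref{main2}. After composing with a translation, the isomorphism takes one theta divisor to the other. By Theorem~\ref{thm:theta} it matches their quadruple points. Its differential is then a projective equivalence between $\{Q_F=0\}$ and $\{Q_{F'}=0\}$, and Proposition~\ref{prop:recover} gives \ref{main3}. Clearly \ref{main3} implies \ref{main1}.
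\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Make $f=y^3+w^3$. Translations of $y$ and $w$ remove the terms $y^2\phi(x)$ and $w^2\phi(x)$ with $\phi$ quadratic, and this gives the normal form. If two threefolds in normal form are birational, the proof above provides a graded automorphism relating their equations. Its linear part in $y,w$ preserves $y^3+w^3$, so it consists of multiplications by cube roots of unity and possibly the interchange. Its translation part is zero, since otherwise it would create one of the removed terms. The converse is clear.
\end{proof}

\begin{remark}
Lemma~\ref{lem:Griffiths} gives another proof of Theorem~\ref{thm:P}. It also shows that no quasi-smooth $X_6$ is birational to a smooth cubic threefold, which was noted in \cite{P:sextic} for a general $X_6$. Some restriction on singularities is needed here, since \cite{P:sextic} exhibits sextics with a $\mathrm{cD}_4$ point that are birational to smooth cubics. Our results do not cover sextics that fail to be quasi-smooth.
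\end{remark}

\end{document}
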